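\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf Closed-form $Q^2$ evolution of polarized\\[1mm]
parton distributions at any order}

\vspace{8mm}
ABSTRACT

\vspace{5mm}
\begin{minipage}{130mm}
\small
We study analytic solutions of the singlet DGLAP equations beyond the leading
order. The closed formulas in use depend on the path taken in $Q^2$, and the
obvious remedy produces spurious poles in the Mellin variable. First, we
construct at every perturbative order an evolution operator which is a product
of seven matrix exponentials, is exactly path independent, and has no spurious
poles. It keeps the sum rules and the small-$x$ and large-$x$ structure of the
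polarized splitting functions. Second, the truncated next-to-leading-order
equations are solved exactly by Gauss hypergeometric functions. Third, we prove
that for generic moments these equations cannot be solved by elementary
functions and quadratures, and that at the next order even Gauss and Kummer
functions do not suffice. An elementary solution must therefore differ from the
solution of the truncated equations by higher-order terms, as ours does.
\end{minipage}
\end{center}

\section{Introduction}\label{INTRO}

Polarized parton distributions are extracted from data taken at many values of
$Q^2$, which are connected by the Dokshitzer-Gribov-Lipatov-Altarelli-Parisi
(DGLAP) equations. In preparation for RHIC, Kumano \cite{SK} reported programs
\cite{HKM} which solve the helicity and transversity equations on a grid with
1\% accuracy at next-to-leading order (NLO). The helicity \cite{NLO,MVV} and
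transversity \cite{TRANS} splitting functions have since been calculated at
the next order (NNLO), and the unpolarized singlet ones at N$^3$LO
\cite{FOUR}. Numerical programs have also become far more accurate \cite{NUM}.

The analytic solution is less satisfactory, because the singlet splitting
matrices of different orders do not commute. The standard $U$-matrix method
\cite{UMAT} gives either an infinite series or an expanded formula. With the
expanded formula, evolution from $Q_0^2$ to $Q^2$ and back does not return the
input. This effect is called perturbative hysteresis \cite{BBH}. If the series
is cut off but the formula is not expanded, the hysteresis disappears, and
poles appear instead in the Mellin variable $N$. They originate at the
``resonances'', where two leading-order (LO) exponents differ by an integer.
The same resonances obstruct the factorization scheme with vanishing NLO
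kernels \cite{KOLAR}.

The closest earlier work is that of Simonelli \cite{SIM}, who obtained a finite
product of exponentials from the Magnus and Zassenhaus expansions. This product
is again only approximately path independent, and Ref.~\cite{SIM} lists exact
path independence as an advantage of numerical over analytic methods. The
Magnus expansion has also been used in $x$ space \cite{WUN}. Rainaldi
\cite{RAI} treats scheme changes as gauge transformations and reduces the
singlet problem to a scalar second-order equation, which has a Frobenius series
solution at any order.

We show that a closed form, exact path independence, and the absence of
spurious singularities can be had together at every order. We also determine
how far the strictly truncated NLO and NNLO equations can be solved in closed
form. The work is analytic, and no numerical results are reported.

The equations and the resonance problem are explained in section \ref{EQS}.
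Our main result, the elementary evolution operator, is derived in section
\ref{ELEM}. Exact solutions of the truncated equations are discussed in section
\ref{EXACT}, and section \ref{SUM} contains a summary.

\section{Evolution equations}\label{EQS}

\subsection{Equations for the moments}

We use $a=\alpha_s/4\pi$, a fixed flavor number $N_f=3,4,5$, or 6, and moments
$f(N)=\int_0^1dx\,x^{N-1}f(x)$. At N$^K$LO with $K\ge1$, the doublet
$f=(\Delta q_s,\Delta g)^T$ and the coupling obey
\begin{equation}
\frac{\partial f}{\partial\ln Q^2}=\sum_{k=0}^K a^{k+1}P_k(N)\,f\ ,\qquad
\frac{da}{d\ln Q^2}=-a^2B(a)\ ,\qquad B(a)=\sum_{k=0}^K\beta_ka^k\ .
\end{equation}
The evolution operator is defined by $f(a)=E(a,a_0)f(a_0)$. It satisfies
\begin{equation}
a\frac{\partial E}{\partial a}=R(a)\,E\ ,\qquad
R(a)=-\frac{1}{B(a)}\sum_{k=0}^Ka^kP_k\equiv\sum_{k\ge0}a^kR_k\ .
\label{ode}
\end{equation}
We call this the truncated equation. The coefficients $R_0,\dots,R_K$ are those
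of QCD, whereas the later ones change when more loops are included.

For transversity and nonsinglet distributions the $R_k$ are numbers, and the
familiar expression
\begin{equation}
\Big(\frac{a}{a_0}\Big)^{R_0}\exp\Big[\sum_{k=1}^K\frac{R_k}{k}\,(a^k-a_0^k)\Big]
\label{scalar}
\end{equation}
is already closed, path independent, and regular. We look for its singlet
counterpart.

\subsection{Polarized splitting functions}\label{KERN}

With $\eta=1/[N(N+1)]$ and the harmonic sum $S_1$, the LO matrix is
\begin{equation}
P_0=\begin{pmatrix}C_F(3+2\eta-4S_1)&2N_f(N-1)\eta\\
2C_F(N+2)\eta&\beta_0+C_A(8\eta-4S_1)\end{pmatrix} .
\label{p0}
\end{equation}
We call a quantity \emph{small} if it is $O(|N|^{-1}\ln^m|N|)$ for some $m$ as
$|N|\to\infty$ in $\re N>0$. The known $\overline{\rm MS}$ matrices $P_0$,
$P_1$, and $P_2$ have the following properties \cite{NLO,MVV}.
\begin{itemize}
\item[(a)] They are meromorphic in $N$ and holomorphic in $\re N>0$.
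\item[(b)] At small $x$ they behave as $M_k\ln^{2k}x$, so that
$P_k\simeq(2k)!\,M_k/N^{2k+1}$ as $N\to0$.
\item[(c)] Up to small terms they are diagonal, with entries of the form
$c\ln N+c'$.
\item[(d)] At $N=1$ the $qg$ entry vanishes and the $gg$ entry equals $\beta_k$.
\end{itemize}
The values of the $M_k$ are needed in section \ref{NOGO}. For three colors,
\begin{gather}
M_0=\frac13\begin{pmatrix}8&-6N_f\\16&72\end{pmatrix},\qquad
M_1=\frac19\begin{pmatrix}48-48N_f&-132N_f\\352&1296-48N_f\end{pmatrix},
\nonumber\\
M_2=\frac1{81}\begin{pmatrix}116-1032N_f&-4077N_f+144N_f^2\\
11512-384N_f&40824-2298N_f\end{pmatrix}.
\label{mk}
\end{gather}

\subsection{Resonances}\label{RES}

Let $\disc X=(\tr X)^2-4\det X$ be the squared eigenvalue difference of a
$2\times2$ matrix. We write
\begin{equation}
A=R_0=-P_0/\beta_0\ ,\qquad \delta^2=\disc A\ ,\qquad \lambda X=[A,X]\ .
\end{equation}
For $\delta\ne0$ we have $A=r_+e_++r_-e_-$, with projectors $e_\pm$ and
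$r_+-r_-=\delta$. The operator $\lambda$ multiplies $e_\pm Xe_\mp$ by
$\pm\delta$ and annihilates $e_\pm Xe_\pm$. Hence $\lambda^3=\delta^2\lambda$
and
\begin{equation}
\frac1{k-\lambda}=\frac1k+\frac{k\lambda+\lambda^2}{k\,(k^2-\delta^2)}\ .
\label{inv}
\end{equation}

The usual solution \cite{UMAT} is $E=U(a)(a/a_0)^AU(a_0)^{-1}$, where
$U=\sum_k a^kU_k$, $U_0=1$, and $(k-\lambda)U_k=\sum_{i=1}^kR_iU_{k-i}$. By
Eq.~(\ref{inv}), $U_k$ is in general singular at the resonances
$\delta^2=1,\dots,k^2$. These do occur. Equation (\ref{p0}) gives $\delta^2=1$
at $N=1$, and
\begin{equation}
\delta^2\simeq\frac{\disc M_0}{\beta_0^2N^2}\quad(N\to0)\ ,\qquad
\delta^2\simeq\Big[\frac{4(C_A-C_F)}{\beta_0}\ln N\Big]^2\quad(|N|\to\infty)\ ,
\label{dlim}
\end{equation}
with $\disc M_0\neq0$. Every positive integer is thus resonant at some real
$N\ge1$. If $U$ is cut off, $\det U(a_0)$ generally has zeros near the
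resonances, and a zero at $N_*$ adds an unphysical term $x^{-N_*}$ to the
evolved distributions.

\section{Elementary solution at any order}\label{ELEM}

\subsection{The evolution operator}\label{DEF}

The idea is to distribute $(k-\lambda)^{-1}$ over three exponentials in such a
way that the singular part becomes triangular at each resonance. For
$k=1,\dots,K$, we introduce the polynomials
\begin{equation}
h_k(t)=\frac tk\,\prod_{j=1}^K\Big(\frac{t+j}{k+j}\Big)^2\ ,\qquad
g_k(t)=\frac{1-h_k(t)}{k-t}\ .
\end{equation}
The second one is a polynomial because $h_k(k)=1$. We also set
\begin{equation}
\psi=\chi\,\prod_{j=0}^K(\delta^2-j^2)\ ,
\label{psi}
\end{equation}
where $\chi$ is a free parameter. The simplest choice is $\chi=0$. For given
matrices $D_1,\dots,D_K$, we define
\begin{align}
X_k&=(1-\psi)\,g_k(\lambda)\,D_k
     +\psi\,\frac{\lambda^2}{\delta^2}\,\frac1{k-\lambda}\,D_k\ ,\nonumber\\
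Z_k&=(1-\psi)\,\frac{h_k(\lambda)}{k-\lambda}\,D_k\ ,\qquad
Y_k=\frac\psi k\Big(1-\frac{\lambda^2}{\delta^2}\Big)D_k\ .
\label{xzy}
\end{align}
By Eqs.~(\ref{inv}) and (\ref{psi}), $X_k$ and $Y_k$ are polynomials in $\chi$
and in the entries of $A$ and $D_k$. Only $Z_k$ has poles. Since
$1-\lambda^2/\delta^2$ projects on the matrices which commute with $A$, the
$Y_k$ commute with $A$ and with each other, and
\begin{equation}
(k-\lambda)(X_k+Z_k+Y_k)=D_k\ .
\label{sum}
\end{equation}

Let $X(a)=\sum_{k=1}^Ka^kX_k$, and define $Z(a)$ and $Y(a)$ in the same way.
Our operator is
\begin{equation}
\boxed{\ \widehat E(a,a_0)=e^{X(a)}e^{Z(a)}e^{Y(a)}\,
\Big(\frac a{a_0}\Big)^{A}\,e^{-Y(a_0)}e^{-Z(a_0)}e^{-X(a_0)}\ }
\label{main}
\end{equation}
With $W=e^Xe^Ze^Y$, it satisfies
\begin{equation}
a\frac{\partial\widehat E}{\partial a}=\widehat R(a)\,\widehat E\ ,\qquad
\widehat R=\Big(a\frac{dW}{da}+WA\Big)W^{-1}
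\equiv\sum_{m\ge0}a^m\widehat R_m\ .
\label{rhat}
\end{equation}
The $D_k$ are fixed in $K$ algebraic steps by
\begin{equation}
D_k=R_k-\widehat R_k\Big|_{D_k=\dots=D_K=0}\ .
\label{dk}
\end{equation}

The operator has the following properties, which are proved in the next three
subsections.
\begin{itemize}
\item[(i)] \emph{Regularity.} All resonance singularities are removable.
$\widehat E$ and $\widehat R$ are entire functions of $\chi$ and of the entries
of $P_0,\dots,P_K$. For $\chi=0$, their only singularities in the whole $N$
plane are therefore at those of the splitting functions.
\item[(ii)] \emph{Path independence.}
$\widehat E(a_2,a_1)\widehat E(a_1,a_0)=\widehat E(a_2,a_0)$ holds exactly.
\item[(iii)] \emph{Accuracy.} $\widehat R_k=R_k$ for $k\le K$. Fix $N$ with
$\delta\neq0$, and fix $\bar a$ such that $B>0$ on $[0,\bar a]$. Then, for all
$0<a\le a_0\le\bar a$,
\begin{equation}
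\|\widehat E-E\|\le{\rm const}\times(a_0^{K+1}-a^{K+1})\,(a/a_0)^r\ ,\qquad
r=\min\re r_\pm\ .
\label{err}
\end{equation}
The last factor is the size of the LO operator, so that the relative error is
of the first neglected order, uniformly in $Q^2$.
\item[(iv)] \emph{Sum rules.} If (d) holds, then $\widehat E_{qg}=0$ and
$\widehat E_{gg}=a_0/a$ at $N=1$, as for the exact operator. For unpolarized
kernels, momentum is conserved exactly.
\item[(v)] \emph{End points.} Suppose that (a), (b), and (c) hold for $k\le K$.
There is a function $\chi(N)$, holomorphic in $\re N>0$ and determined by $P_0$
and $K$ alone, such that $\widehat R_m=O(N^{-2m-1})$ as $N\to0$ for
\emph{every} $m$, and such that $\widehat R(a)-\sum_{k\le K}a^kR_k$ is small.
\end{itemize}
Properties (i), (ii), and (iii) hold for arbitrary $2\times2$ matrices. In
particular, they apply to the four-loop unpolarized kernels \cite{FOUR}.
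Property (v) says that the added higher-order terms are no more singular at
small $x$ than the double logarithms of QCD, and that they are suppressed by a
power of $N$ at large $x$.

\subsection{Cancellation of the resonance poles}

We first regard $A$, $\chi$, and the $D_k$ as independent complex parameters,
and show that $\widehat R$ is entire in them and in $a$. Holomorphy is evident
unless $\delta^2=j^2$ for some $j\in\{1,\dots,K\}$. Near such a point we choose
the branch $\delta=j+\epsilon$, so that $\epsilon$ and $e_\pm$ are holomorphic.
In this subsection, $O(\epsilon^n)$ means $\epsilon^n$ times a holomorphic
function.

Because $h_k(0)=0$, we have $Z=Z_++Z_-$ with
\begin{equation}
Z_\pm=(1-\psi)\sum_{k=1}^Ka^k\,\frac{h_k(\pm\delta)}{k\mp\delta}\;e_\pm D_ke_\mp\ .
\end{equation}
Only the term $k=j$ of $Z_+$ is singular, and every $h_k$ has a double zero at
$-j$. Therefore,
\begin{equation}
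Z_+=-\frac{a^j}{\epsilon}\,\Omega+O(1)\ ,\qquad Z_-=O(\epsilon^2)\ ,\qquad
\Omega=(1-\psi)\,h_j(\delta)\,e_+D_je_-\ .
\end{equation}
The square of $Z$ is the number $w=\tr(Z_+Z_-)=O(\epsilon)$ times the unit
matrix. Hence $e^Z=c+sZ$, where $c=\cosh\sqrt w$ and $s=\sinh\sqrt w/\sqrt w$
are both $1+O(\epsilon)$. It follows that
\begin{equation}
e^Z(1-Z_+)=c+(s-c)Z_++sZ_--sZ_-Z_+
\end{equation}
is holomorphic. Its determinant is one, since $\tr Z=0$ and $Z_+^2=0$.

Next, $Y=y_+e_++y_-e_-$ with $y_\pm=O(\epsilon)$, because $\psi=O(\epsilon)$.
Thus
\begin{equation}
e^{-Y}Z_+e^{Y}=e^{y_--y_+}Z_+=-\frac{a^j}{\epsilon}\,\Omega+H\ ,
\end{equation}
where $H=e_+He_-$ is holomorphic. Using $(1-Z_+)(1+Z_+)=1$ and $H\Omega=0$, we
obtain
\begin{equation}
W=V\Big(1-\frac{a^j}{\epsilon}\,\Omega\Big)\ ,\qquad
V=e^X\,e^Z(1-Z_+)\,e^Y(1+H)\ .
\label{fact}
\end{equation}
Both $V$ and $V^{-1}$ are holomorphic. We insert Eq.~(\ref{fact}) into
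Eq.~(\ref{rhat}) and use $[A,\Omega]=\delta\,\Omega$ and
$\Omega^2=\Omega A\Omega=0$. The pole term is $a^j(\delta-j)\Omega/\epsilon$,
which is finite, and the result is
\begin{equation}
\widehat R=\Big[a\frac{dV}{da}+V\,(A+a^j\Omega)\Big]V^{-1}\ .
\end{equation}
This is holomorphic, so $\widehat R$ is entire.

By induction on $k$, Eq.~(\ref{dk}) now shows that each $D_k$ is entire in
$\chi$ and $P_0,\dots,P_K$. The operator $\widehat E$ solves a linear
differential equation whose coefficients are entire in these parameters, so it
is entire as well. This proves (i). Property (ii) is immediate from
Eq.~(\ref{main}) away from the resonances, and it holds on them by continuity.

For evaluation near a resonance, Eq.~(\ref{fact}) gives the manifestly finite
form
\begin{equation}
\widehat E=V(a)\Big[1+a^j\,\frac{(a/a_0)^\epsilon-1}{\epsilon}\,\Omega\Big]
\Big(\frac a{a_0}\Big)^AV(a_0)^{-1}\ .
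\end{equation}
The matrix $A+a^j\Omega$ is the classical Poincar\'e-Dulac-Levelt normal form
\cite{IY}, and the logarithm obtained at $\epsilon=0$ is familiar from operator
mixing \cite{KNT}. These are statements about one resonance. The point of
Eq.~(\ref{main}) is that a single formula, free of the square root $\delta$,
reduces to the normal form at all resonances.

\subsection{Accuracy and sum rules}

Switching on $D_k$ changes $W$ by $a^k(X_k+Z_k+Y_k)+O(a^{k+1})$. By
Eqs.~(\ref{rhat}) and (\ref{sum}), it changes $\widehat R$ by
$a^kD_k+O(a^{k+1})$. Equation (\ref{dk}) therefore gives $\widehat R_k=R_k$ for
$k\le K$.

To derive Eq.~(\ref{err}), we use the norm in which the eigenvectors of $A$ are
orthonormal. Both $R-A$ and $\widehat R-A$ are $O(a)$, which is integrable with
the measure $da/a$. By Gronwall's inequality, $\|E(a,a')\|$ and
$\|\widehat E(a,a')\|$ are at most a constant times $(a/a')^r$ for
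$a\le a'\le\bar a$. We insert these bounds and $\widehat R-R=O(a^{K+1})$ into
\begin{equation}
\widehat E(a,a_0)-E(a,a_0)=\int_{a_0}^a\frac{da'}{a'}\,
E(a,a')\,[\widehat R(a')-R(a')]\,\widehat E(a',a_0)\ ,
\end{equation}
and (iii) follows.

For (iv), suppose that all $P_k$ belong to a matrix algebra $\mathcal A$. Away
from the resonances, $X_k$, $Z_k$, and $Y_k$ are polynomials in $\lambda$
applied to $D_k$. By induction all these matrices lie in $\mathcal A$, and so
does $\widehat E-1$. Rescaling $P_0$ slightly and using (i) extends this to the
resonances. The choice $\mathcal A=\{X:(1,1)X=0\}$ gives momentum conservation
at $N=2$.

For the polarized first moments, $\mathcal A$ consists of the lower triangular
matrices. Their diagonal entries multiply like numbers, and their commutators
have zero diagonal. By Eqs.~(\ref{sum}) and (\ref{dk}), and the same continuity
argument, each diagonal entry of $\widehat E$ is given by Eq.~(\ref{scalar}).
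Property (d) means $R_{gg}(a)=-1$, so that $\widehat E_{gg}=a_0/a$.

\subsection{Small and large $x$}

By Eq.~(\ref{dlim}), $|\delta^2|$ tends to infinity as $N\to0$ and as
$|N|\to\infty$ in $\re N\ge0$. Elsewhere in this closed half plane $\delta^2$
is holomorphic. Hence $\prod_{j=0}^K(\delta^2-j^2)$ has a finite number $n$ of
zeros in $\re N>0$, counted with multiplicity. By Hermite interpolation, there
is a unique polynomial $p$ of degree less than $n$ such that
\begin{equation}
\psi(N)=1-\frac{N^{2K+1}\,p(N)}{(N+1)^{2K+1+n}}
\end{equation}
vanishes at these zeros with at least the same multiplicities. Uniqueness
implies that $p$ is real. The function $\chi(N)$ defined by Eq.~(\ref{psi}) is
then holomorphic in $\re N>0$.

Consider $N\to0$. We say that a power series in $a$ has weight $u$ if its
coefficient of $a^m$ is $O(N^{-2m-u})$ for each $m$. Weights add in products,
and $R$ has weight one by (b). Suppose that $\sum_ka^kD_k$ has weight one. We
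have $\lambda=O(1/N)$ and $1/\delta^2=O(N^2)$, and therefore
\begin{equation}
\frac{\lambda^2}{\delta^2}=O(1)\ ,\qquad
\frac{\lambda^2}{\delta^2}\,\frac1{k-\lambda}
=\frac{\lambda^2(k+\lambda)}{\delta^2(k^2-\delta^2)}=O(N)\ .
\end{equation}
The operators $g_k(\lambda)$ and $h_k(\lambda)/(k-\lambda)$ are $O(N^{-2K})$,
while $1-\psi=O(N^{2K+1})$. Thus $X$ and $Z$ have weight zero, and $Y$ has
weight one. With $G=e^Xe^Z$, Eq.~(\ref{rhat}) becomes
\begin{equation}
\widehat R=\Big[a\frac{dG}{da}+G\Big(A+a\frac{dY}{da}\Big)\Big]G^{-1}\ ,
\label{gform}
\end{equation}
which has weight one. Applying this at each step of Eq.~(\ref{dk}) establishes
the supposition, and with it the first half of (v).

Consider next $|N|\to\infty$, and suppose that $D_i-R_i$ is small for $i\le k$
and that the later $D_i$ are set to zero. By (c), $\lambda D_i$ is small, and
$1-\psi$ is small by construction. Hence $X_i$, $Z_i$, and $Y_i-R_i/i$ are
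small. Equation (\ref{gform}) shows that $\widehat R-\sum_{i\le k}a^iR_i$ is
small, uniformly for bounded complex $a$. Then the value of $D_{k+1}$ given by
Eq.~(\ref{dk}) differs from $R_{k+1}$ by a small term. This induction completes
the proof of (v).

In particular, $\|\widehat R\|=O(\ln|N|)$, so that $\widehat E$ grows at most
like a power of $|N|$. Being holomorphic in $\re N>0$, it defines a convolution
kernel on $0<x\le1$ in the sense of distributions. The inverse Mellin contour
can be placed anywhere to the right of $N=0$ and of the singularities of the
input.

\subsection{NLO and NNLO formulas}

With $U_1=(1-\lambda)^{-1}R_1$, the first two steps of Eq.~(\ref{dk}) give
\begin{align}
D_1&=R_1\ ,\nonumber\\
D_2&=R_2+\tfrac12[R_1,U_1]
-\tfrac12(2-\lambda)\big([X_1,Z_1]+[X_1+Z_1,Y_1]\big)\ .
\end{align}
Together with Eq.~(\ref{xzy}), this is all that is needed at NNLO. At NLO with
$\chi=0$, we have $Y=0$ and
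\begin{equation}
X_1=R_1+\frac{3\lambda+\lambda^2}{4}\,R_1\ ,\qquad
Z_1=\frac{(1+3\delta^2)\lambda+(3+\delta^2)\lambda^2}{4(1-\delta^2)}\,R_1\ .
\end{equation}
If all matrices commute, as for transversity, Eq.~(\ref{main}) reduces to
Eq.~(\ref{scalar}).

\section{Exact solutions of the truncated equations}\label{EXACT}

The kernel $\widehat R$ differs from $R$ beyond the order $a^K$. We now ask
whether a closed formula can avoid this difference.

\subsection{Hypergeometric solution at NLO}\label{HYP}

For $K=1$, we set $z=-\beta_1a/\beta_0$ and $C=P_1/\beta_1$. Equation
(\ref{ode}) becomes
\begin{equation}
z(1-z)\frac{\partial E}{\partial z}=(A+zC)\,E\ .
\end{equation}
It has three regular singular points. The reduction of such systems to Gauss's
equation goes back to Riemann \cite{IY}, and the scalar reduction of
Ref.~\cite{RAI} is closely related. We give the explicit matrix form.

Let $\kappa$ be an eigenvalue of $-(A+C)$, let $\mu_\pm$ and $\nu_\pm$ be the
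eigenvalues of $C+r_\pm+\kappa$, and write $F={}_2F_1$. For noninteger
$\delta$, the exact operator is $E=U(a)(a/a_0)^AU(a_0)^{-1}$ with
\begin{align}
U(a)=(1-z)^\kappa\sum_\pm\Big[&F(\mu_\pm,\nu_\pm;\pm\delta;z)\,e_\pm\nonumber\\
&+\frac{z}{1\pm\delta}\,F(\mu_\pm+1,\nu_\pm+1;2\pm\delta;z)\,e_\mp Ce_\pm\Big]\ .
\label{hyp}
\end{align}
Since $z<0$, this holds for every $a>0$. For integer $\delta$ one takes the
limit of $E$, which exists because $E$ is entire in $A$ and $C$.

To verify Eq.~(\ref{hyp}), we work in the eigenbasis of $A$ and treat the upper
sign. The lower sign follows by exchanging the eigenvalues. Let $c_{ij}$ be the
entries of $C+r_++\kappa$. A solution
$a^{r_+}(1-z)^\kappa\sum_n(u_n,v_n)^Tz^n$ with $(u_0,v_0)=(1,0)$ must satisfy
\begin{align}
(n+1)\,u_{n+1}&=(n+c_{11})\,u_n+c_{12}\,v_n\ ,\nonumber\\
(n+1+\delta)\,v_{n+1}&=c_{21}\,u_n+(n+c_{22})\,v_n\ .
\label{rec}
\end{align}
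The condition $\det(A+C+\kappa)=0$ gives $c_{11}=\mu\nu/\delta$. Hence
$c_{22}=\mu+\nu-\mu\nu/\delta$ and
$c_{12}c_{21}=-\mu\nu(\delta-\mu)(\delta-\nu)/\delta^2$. Substitution shows
that Eq.~(\ref{rec}) is solved by
\begin{equation}
u_{n+1}=\frac{(n+\mu)(n+\nu)}{(n+1)(n+\delta)}\,u_n\ ,\qquad
v_n=\frac{c_{21}\,n\,\delta}{\mu\nu\,(n+\delta)}\,u_n\ .
\end{equation}
These are the coefficients of the two series in Eq.~(\ref{hyp}). The case
$\mu\nu=0$ follows by continuity.

\subsection{Absence of simpler solutions}\label{NOGO}

A function of $a$ is called \emph{Liouvillian} if it is built from rational
functions by finitely many algebraic operations, exponentiations, and
integrations. We say that it is of \emph{hypergeometric type} if the starting
functions may also include $y(\varphi(a))$ and $y'(\varphi(a))$, where
$\varphi$ is algebraic and $y$ solves a Gauss or Kummer equation with arbitrary
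constant parameters. Bessel and Airy functions are of this type. We prove the
following statement for the polarized kernels with $N_f=3,4,5,6$.

\begin{quote}
\emph{For all $N$ in $\re N>0$ outside a countable set, the truncated NLO
equation has no nonzero Liouvillian solution $f(a)$, and the truncated NNLO
equation has no nonzero solution of hypergeometric type.}
\end{quote}
Any finite number of Dyson, Magnus, or Zassenhaus steps yields a Liouvillian
function. Such a procedure can therefore never become exact, even at NLO.

The proof uses three standard facts of differential Galois theory \cite{PS}.
For a system with regular singular points, the Galois group is the Zariski
closure of the monodromy group. If all solutions lie in a Liouvillian
extension, the identity component of the Galois group is solvable. Two systems
whose solution spaces are isomorphic representations of their joint Galois
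group are gauge equivalent over the base field. Solvability by second-order
equations, and the comparison of exponents under a change of variable, are
ideas from Ref.~\cite{SINGER}.

\medskip
\noindent{\it Step 1: exponents.}
Let $K=1$ or 2. The singular points of Eq.~(\ref{ode}) are $0$, $\infty$, and
the roots $a_j$ of $B$. For $K=2$, the number $d=\beta_1^2-4\beta_0\beta_2$ is
negative for $N_f=3,4,5$ and equals 1586 for $N_f=6$. The roots are thus
simple, all singular points are regular, and $\sqrt d$ is not rational. Let
$\theta_p$ be the eigenvalue difference of the residue at the point $p$. We
claim that, outside a countable set of $N$,
\begin{itemize}
\item[($\alpha$)] no $\theta_p$ and no signed sum $\sum_p\pm\theta_p$ over all
singular points is rational;
\item[($\beta$)] for $K=2$, $\theta_p\notin\mathbb Q\,\theta_{p'}+\mathbb Q$
whenever $p\ne p'$.
\end{itemize}
There are countably many relations to exclude. The product of each one over all
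sign choices is a polynomial in the $\theta_p^2$, and hence meromorphic in $N$.
It is enough to show that no relation holds identically near $N=0$.

Equation (\ref{mk}) gives the values in Table \ref{tab}. None of them vanishes.
The prime $\ell$ occurs to an odd power in $\disc M_0$ and to an even power in
$\disc M_1$ and $\disc M_2$. Therefore $\disc M_0/\disc M_K$ is not the square
of a rational number.

\begin{table}[h]
\centering
\begin{tabular}{c|rrr|c}
$N_f$&$9\disc M_0$&$81\disc M_1$&$81^2\disc M_2$&$\ell$\\ \hline
3&2944&999936&909201700&23\\
4&2560&814080&711679120&2\\
5&2176&628224&537840004&17\\
6&1792&442368&386357248&7
\end{tabular}
\caption{\footnotesize Discriminants of the small-$x$ matrices.}
\label{tab}
\end{table}

Put $\theta=\sqrt{\disc P_K}\simeq(2K)!\sqrt{\disc M_K}\,/N^{2K+1}$ and
$\omega_j=a_j^{K-1}/B'(a_j)$. Expanding the square root of
$\disc\sum_mP_{K-m}a_j^{-m}$ with the help of (b), we find
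\begin{equation}
\theta_0\simeq\frac{\sqrt{\disc M_0}}{\beta_0N}\ ,\qquad
\theta_\infty=\frac{\theta}{\beta_K}\ ,\qquad
\theta_{a_j}=\omega_j\,\theta\sum_{m\ge0}b_m(N)\Big(\frac{N^2}{a_j}\Big)^m .
\end{equation}
Here $b_0=1$, the $b_m$ are holomorphic at $N=0$ and independent of $j$, and
the $b_m(0)$ are rational. Every $\theta_p$ has a pole at $N=0$, so none is
constant.

By the residue theorem, $\sum_j\omega_ja_j^{-m}$ equals $1/\beta_K$ for $m=0$,
zero for $0<m<K$, and $-1/\beta_0$ for $m=K$. No nonempty subset of the
$\omega_j$ has zero sum. The leading pole of a signed sum can therefore cancel
only in the combinations
\begin{equation}
\sum_j\theta_{a_j}-\theta_\infty\pm\theta_0
=\frac{-(2K)!\,b_K(0)\sqrt{\disc M_K}\pm\sqrt{\disc M_0}}{\beta_0N}+O(1)
\end{equation}
and their negatives. The numerator cannot vanish, because
$\disc M_0/\disc M_K$ is not a rational square. This proves ($\alpha$).

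For $K=2$, the exponents $\theta_{a_1}$, $\theta_{a_2}$, and $\theta_\infty$
have fifth-order poles with coefficients in the ratio $(1-\rho):(1+\rho):2$,
where $\rho=\beta_1/\sqrt d$ is not rational. No two of these coefficients have
a rational ratio, and $\theta_0$ has only a simple pole. This proves ($\beta$).

\medskip
\noindent{\it Step 2: the Galois group.}
Fix $N$ outside the exceptional set. The monodromy around $p$ has the
eigenvalue ratio $e^{2\pi i\theta_p}$, which is not a root of unity. The
Zariski closure of its powers in $PGL_2(\mathbb C)$ is a connected torus. These
tori generate the projective Galois group, which is thus connected. A proper
connected algebraic subgroup of $PGL_2$ is solvable and fixes a line. If there
were a fixed line, the fact that the product of the local monodromies is the
identity would make a signed sum of the $\theta_p$ an integer, contrary to
($\alpha$).

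The projective Galois group is therefore $PGL_2$. If one nonzero solution were
Liouvillian, a second one would follow by quadratures, and the group would be
solvable. This proves the statement at NLO.

\medskip
\noindent{\it Step 3: NNLO.}
Suppose that a nonzero solution of hypergeometric type exists. It involves
finitely many Gauss or Kummer equations, pulled back by nonconstant algebraic
functions $\varphi_i$. By Step 2 there is at least one. Let $\mathcal F$ be a
finite extension of $\mathbb C(a)$ containing the $\varphi_i$, and let
$\mathcal G$ be the joint Galois group over $\mathcal F$ of these equations and
of ours. It acts on their solution spaces $\mathcal V_i$ and on our solution
space $\mathcal V$. A connected group has no proper closed subgroup of finite
index, so the map $\pi:\mathcal G\to PGL(\mathcal V)$ is still onto.

Let $\mathcal N_i$ be the normal subgroup which acts trivially on
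$\mathcal V_i$. All our solutions are Liouvillian over the field generated by
the $\mathcal V_i$. Hence $\bigcap_i\mathcal N_i$ has a solvable identity
component and does not map onto $PGL_2$. Since $PGL_2(\mathbb C)$ is simple,
each $\pi(\mathcal N_i)$ is trivial or the whole group. If all were the whole
group, the iterated commutator of the $\mathcal N_i$, which lies in their
intersection, would map onto $PGL_2$. Consequently $\pi(\mathcal N_i)$ is
trivial for some $i$.

Thus $\pi$ factors through the image of $\mathcal G$ in $GL(\mathcal V_i)$.
This image has a nonsolvable identity component and so contains $SL_2$. Its
scalar matrices are central and are mapped to the identity. We obtain an
isomorphism $PGL(\mathcal V_i)\to PGL(\mathcal V)$, which identifies the two
adjoint representations of $\mathcal G$. The corresponding $3\times3$ systems
are gauge equivalent on the compact Riemann surface with function field
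$\mathcal F$.

The $i$th equation cannot be Kummer's, because its adjoint system is irregular
at the poles of $\varphi_i$, whereas ours has only regular singular points. It
is therefore Gauss's, with three exponent differences
$\tau_0,\tau_1,\tau_\infty$. Above each of our four singular points $p$, choose
a point of the surface, with ramification index $e$. There our adjoint
monodromy has the eigenvalues $1$ and $e^{\pm2\pi ie\theta_p}\neq1$. The
function $\varphi_i$ must map this point to $0$, $1$, or $\infty$, and equality
of the eigenvalues requires $e\theta_p\equiv\pm m\tau$ modulo integers, with a
positive integer $m$ and one of the three $\tau$. Two of the four points share
the same $\tau$. This contradicts ($\beta$) and completes the proof.

\section{Summary}\label{SUM}

We have constructed a singlet evolution operator, Eq.~(\ref{main}), which is
elementary in the coupling at every perturbative order. It is exactly path
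independent, it has no resonance poles, and it keeps the sum rules. With a
suitable choice of one auxiliary function, it also preserves the small-$x$ and
large-$x$ structure of the polarized kernels. This last property is established
for NLO and NNLO, and it extends to any higher order at which the kernels
retain the properties (a)--(c) of section \ref{KERN}.

The operator differs from the solution of the truncated equation by terms of
the first neglected order, and we have shown that such a difference is
unavoidable for an elementary formula. For generic moments, the truncated
polarized equation requires non-Liouvillian Gauss functions at NLO and has no
solution of hypergeometric type at NNLO. The numerical size of the higher-order
terms, and the computing time relative to existing programs, remain to be
studied.

\begin{thebibliography}{99}
\small
\bibitem{SK} S. Kumano, \emph{Studies of polarized parton distributions at
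RHIC}, hep-ph/9801424.
\bibitem{HKM} M. Hirai, S. Kumano, and M. Miyama, Comput. Phys. Commun. 108
(1998) 38; 111 (1998) 150.
\bibitem{NLO} R. Mertig and W. L. van Neerven, Z. Phys. C70 (1996) 637;
W. Vogelsang, Phys. Rev. D54 (1996) 2023.
\bibitem{MVV} S. Moch, J. A. M. Vermaseren, and A. Vogt, Nucl. Phys. B889
(2014) 351, arXiv:1409.5131; for the nonsinglet part, Nucl. Phys. B688 (2004)
101.
\bibitem{TRANS} J. Bl\"umlein, P. Marquard, C. Schneider, and K. Sch\"onwald,
Nucl. Phys. B971 (2021) 115542, arXiv:2107.06267.
\bibitem{FOUR} T. Gehrmann, A. von Manteuffel, M. Schneider, V. Sotnikov, and
T.-Z. Yang, arXiv:2612.35710.
\bibitem{NUM} M. Diehl, R. Nagar, and F. J. Tackmann, Eur. Phys. J. C82 (2022)
257; A. Karlberg, P. Nason, G. Salam, G. Zanderighi, and F. Dreyer,
arXiv:2510.09310; C. Hampson and M. Guzzi, arXiv:2607.14151.
\bibitem{UMAT} W. Furmanski and R. Petronzio, Z. Phys. C11 (1982) 293;
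J. Bl\"umlein and A. Vogt, Phys. Rev. D58 (1998) 014020;
A. Vogt, Comput. Phys. Commun. 170 (2005) 65.
\bibitem{BBH} V. Bertone, G. Bozzi, and F. Hautmann, Phys. Rev. D105 (2022)
096003.
\bibitem{KOLAR} K. Kol\'a\v r, arXiv:1106.4486.
\bibitem{SIM} A. Simonelli, arXiv:2401.13663.
\bibitem{WUN} F. Wunder, arXiv:2609.28019, and references therein.
\bibitem{RAI} T. Rainaldi, arXiv:2609.18627.
\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on Analytic
Differential Equations} (American Mathematical Society, 2008).
\bibitem{KNT} T. Kitahara, U. Nierste, and P. Tremper, JHEP 12 (2016) 078.
\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear
Differential Equations} (Springer, 2003), chapters 1, 2, and 5.
\bibitem{SINGER} M. F. Singer, Amer. J. Math. 107 (1985) 663;
E. Imamoglu and M. van Hoeij, J. Symbolic Comput. 83 (2017) 254.
\end{thebibliography}

\end{document}
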